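\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of Grosswald's inequality for large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Cohen, Oliveira e Silva and Trudgian showed that the least primitive root modulo a prime $p$ is at most $\sqrt{p}-2$ when $409<p<2.5\times 10^{15}$ and when $p>3.67\times 10^{71}$. We give a short proof for all $p>10^{71}$, which assumes only Weil's bound and can be checked by hand. The first range is a finite computation, which we quote.
\end{abstract}
\textit{AMS Codes: 11L40, 11A07}

\section{Introduction}

For a prime $p$, write $g(p)$ for the least positive primitive root modulo $p$. By Burgess' estimate $g(p)\ll p^{1/4+\epsilon}$ \cite{Burgess62}, the inequality
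\begin{equation}\label{gross}
  g(p)<\sqrt{p}-2
\end{equation}
fails only finitely often. Grosswald \cite{Grosswald} conjectured that it last fails at $p=409$, and confirmed it for $409<p\leq 10^{4}$ and for $p>1+\exp(\exp(24))$. Cohen, Oliveira e Silva and Trudgian \cite{COT} enlarged these ranges to $409<p<2.5\times 10^{15}$ and $p>3.67\times 10^{71}$. For large $p$ they combined Trevi\~{n}o's explicit Burgess inequality \cite{Trevino} with a sieve, and with a numerical verification for $42\leq\omega(p-1)\leq 17983$, where $\omega$ counts distinct prime factors. The threshold was lowered to $10^{56}$ by McGown and Trudgian \cite{MT}, and, on the basis of their work, to $1.77\times 10^{54}$ by Bagger \cite{Bagger}. The whole conjecture follows from the Generalised Riemann Hypothesis \cite{MTT}.

Our purpose is to give a simpler proof of the theorem of \cite{COT}, in the following slightly stronger form.

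\begin{thm}\label{main}
  The inequality $g(p)<\sqrt{p}-2$ holds for every prime $p$ with $409<p<2.5\times 10^{15}$ or $p>10^{71}$.
\end{thm}

The simplification concerns the range $p>10^{71}$, where we assume nothing beyond Weil's bound. The bounded range rests, here as in all earlier work, on an exhaustive computer search. We use the published output of such a search, which we have neither repeated nor shortened.

The closest earlier argument is that of McGown and Trudgian \cite{MT}. To them is due the idea of bypassing Burgess' inequality while retaining its ingredients, namely H\"{o}lder's inequality and a moment estimate. They work with Burgess' intervals around Farey points \cite{Burgess57}, and bound the number of integers in these intervals from both sides, using explicit estimates for several sums of the M\"{o}bius function together with machine checks. They finish with a numerical case analysis on $\omega(p-1)$.

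We dispense with both of these steps. First, we average over progressions $a+bt$, with $(a,b)$ a coprime pair in a rectangle. These pairs take the place of the integers in the Farey intervals, and all we need to know about their number is that at least half of all pairs are coprime. Second, we use one rule for the sieve: the smallest tenth of the prime factors of $p-1$ (or the smallest five, if that is more) are treated exactly. The only information on the distribution of primes that this requires is that those beyond $3$ are coprime to $6$.

We bound the averages of characters in \S\ref{sec:char}. In \S\ref{sec:sieve} we apply the sieve and settle $p>10^{71}$. The bounded range is read off from published data in \S\ref{sec:comp}.

\section{An explicit bound for character averages}\label{sec:char}

We use Weil's bound in the following form --- see \cite[Theorem 11.23]{IK}. As usual, $\chi(0)=0$.

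\begin{thm}[Weil]\label{weil}
  Let $\chi$ be a character modulo $p$ of order $d>1$. If the monic polynomial $f\in\mathbb{F}_{p}[X]$ has $m$ distinct roots in $\overline{\mathbb{F}}_{p}$ and is not a $d$th power, then
  \begin{equation*}
    \biggl|\sum_{z\in\mathbb{F}_{p}}\chi(f(z))\biggr|\leq (m-1)\sqrt{p}.
  \end{equation*}
\end{thm}

In this section and the next we suppose that $p>10^{12}$. Let $h$ be the largest even integer not exceeding $p^{1/4}$, so that $h>0.998\,p^{1/4}$. Put
\begin{equation*}
  P=\bigl\{(a,b)\in\mathbb{Z}^{2}:\ 1\leq a\leq h^{2}/2,\ \ 1\leq b\leq h/2,\ \ \gcd(a,b)=1\bigr\},
\end{equation*}
and define the average of an arithmetic function $F$ by
\begin{equation*}
  A(F)=\frac{1}{h|P|}\sum_{(a,b)\in P}\ \sum_{t=0}^{h-1}F(a+bt).
\end{equation*}
Every integer occurring in this average satisfies
\begin{equation}\label{range}
  1\leq a+bt\leq h^{2}-h/2<\sqrt{p}-2.
\end{equation}

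The fourth-moment argument below is Burgess' \cite{Burgess57,Burgess62}. That small reduced fractions are distinct modulo $p$ is also a familiar fact; Kerr, Punch and Trudgian \cite{KPT} recently used a form of it to remove the logarithm from Burgess' inequality.

\begin{lem}\label{char}
  For every non-principal character $\chi$ modulo $p$ we have $|A(\chi)|\leq 50^{1/4}p^{-1/16}$.
\end{lem}

\begin{proof}
Let $d$ be the order of $\chi$, and let $S(z)=\sum_{t=0}^{h-1}\chi(z+t)$. Then
\begin{equation*}
  \sum_{z\in\mathbb{F}_{p}}|S(z)|^{4}
  =\sum_{0\leq t_{1},\ldots,t_{4}<h}\ \sum_{z\in\mathbb{F}_{p}}
  \chi\bigl((z+t_{1})(z+t_{2})(z+t_{3})^{d-1}(z+t_{4})^{d-1}\bigr).
\end{equation*}
If some $t_{i}$ differs from the other three, the polynomial has a root of multiplicity $1$ or $d-1$, and Theorem \ref{weil} bounds the inner sum by $3\sqrt{p}$. Otherwise the $t_{i}$ are equal in pairs, which happens for at most $3h^{2}$ quadruples. Hence
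\begin{equation}\label{moment}
  \sum_{z\in\mathbb{F}_{p}}|S(z)|^{4}\leq 3h^{4}\sqrt{p}+3h^{2}p\leq 6h^{2}p.
\end{equation}

A prime $q$ divides both entries of at most a proportion $q^{-2}$ of the $h^{3}/4$ pairs in the rectangle defining $P$. Since $\sum_{q}q^{-2}<\frac14+\sum_{j\geq1}\frac{1}{4j(j+1)}=\frac12$, we have $|P|\geq h^{3}/8$. Moreover, the elements $a/b\in\mathbb{F}_{p}$ with $(a,b)\in P$ are distinct. Indeed, if $ab'\equiv a'b\pmod p$ then $ab'=a'b$, as both sides lie between $0$ and $p$, and coprimality gives $(a,b)=(a',b')$.

Now $\sum_{t=0}^{h-1}\chi(a+bt)=\chi(b)S(a/b)$. Thus H\"{o}lder's inequality and (\ref{moment}) yield
\begin{equation*}
  |A(\chi)|^{4}\leq\frac{1}{h^{4}|P|}\sum_{(a,b)\in P}|S(a/b)|^{4}
  \leq\frac{6h^{2}p}{h^{4}|P|}\leq\frac{48p}{h^{5}}<50p^{-1/4}.\qedhere
\end{equation*}
\end{proof}

\section{A sieve with one choice of parameter}\label{sec:sieve}

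Let $\ell_{1}<\cdots<\ell_{n}$ be the primes dividing $p-1$. Given a positive integer $k$, set
\begin{equation*}
  s=\max(n-k,0),\qquad
  \theta=\prod_{i\leq k}\Bigl(1-\frac{1}{\ell_{i}}\Bigr),\qquad
  \delta=1-\sum_{i>k}\frac{1}{\ell_{i}}.
\end{equation*}
Here and below the index $i$ is confined to $1\leq i\leq n$, so that $k>n$ is allowed. The sieve in the next lemma is the one used in \cite[\S 3]{COT}, and earlier by Cohen and Huczynska \cite{CH}. We derive it by expanding a single product.

\begin{lem}\label{sieve}
  If $(\ref{gross})$ fails and $\delta>0$, then
  \begin{equation}\label{criterion}
    p\leq 50^{4}\Bigl\{2^{k}\Bigl(1+\frac{s}{\delta}\Bigr)\Bigr\}^{16}.
  \end{equation}
\end{lem}

\begin{proof}
On the integers coprime to $p$, the indicator function of the $\ell_{i}$th power residues is
\begin{equation*}
  I_{i}=\frac{1}{\ell_{i}}\biggl(1+\sum_{\operatorname{ord}\chi=\ell_{i}}\chi\biggr),
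\end{equation*}
where the sum has $\ell_{i}-1$ terms. Consider
\begin{equation*}
  F=\biggl(1-\sum_{i>k}I_{i}\biggr)\prod_{i\leq k}(1-I_{i}).
\end{equation*}
If $x$ is not a primitive root then $I_{i}(x)=1$ for some $i$, whence $F(x)\leq0$. By (\ref{range}), the failure of (\ref{gross}) therefore gives $A(F)\leq0$.

Regard each factor of $F$ as a linear combination of characters. The first has constant term $\delta$, and the absolute values of its coefficients sum to at most $\delta+s$. For $1-I_{i}$ the corresponding quantities are $1-1/\ell_{i}$ and $2(1-1/\ell_{i})$. A non-empty product of characters of distinct prime orders is non-principal. Multiplying out and applying Lemma \ref{char}, we obtain
\begin{equation*}
  0\geq A(F)\geq\theta\delta-2^{k}\theta(\delta+s)\,50^{1/4}p^{-1/16},
\end{equation*}
which rearranges to (\ref{criterion}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $p>10^{71}$]
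Suppose that (\ref{gross}) fails, and take
\begin{equation*}
  k=\max\bigl(5,\lceil n/10\rceil\bigr),
\end{equation*}
so that $n\leq10k$ and $s\leq9k$. The primes $\ell_{3},\ell_{4},\ldots$ belong to the sequence $5,7,11,13,\ldots$ of integers coprime to $6$, whose $j$th term is at least $3j+1$. Thus $\ell_{i}\geq3i-5$. By convexity, and since $k\geq5$,
\begin{equation*}
  \sum_{i>k}\frac{1}{\ell_{i}}\leq\int_{k+1/2}^{10k+1/2}\frac{du}{3u-5}
  =\frac13\log\frac{60k-7}{6k-7}<\frac{\log13}{3}=0.854\ldots<\frac67.
\end{equation*}
Hence $\delta>1/7$ and $1+s/\delta\leq64k$, and Lemma \ref{sieve} gives
\begin{equation}\label{final}
  p\leq50^{4}\bigl(2^{k+6}k\bigr)^{16}.
\end{equation}

If $k=5$, the right side of (\ref{final}) is $6.25\times(1.024)^{16}\times10^{70}$. Since $(1.024)^{16}<e^{0.4}<1.6$, this is less than $10^{71}$, a contradiction.

If $k\geq6$, then $k\leq2^{k/2}$ and $50<2^{6}$, so (\ref{final}) implies $p<2^{24k+120}$. On the other hand, the integer $m=n-2$ now satisfies $m\geq10k-11\geq49>2^{11/2}$. As $m!>(m/e)^{m}$, we have
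\begin{equation*}
  p>\ell_{3}\cdots\ell_{n}>3^{m}m!>m^{m}>2^{55k-61}.
\end{equation*}
The two bounds force $31k<181$, which is false for $k\geq6$.
\end{proof}

\section{The computational range}\label{sec:comp}

Grosswald's own verification \cite{Grosswald} covers $409<p\leq10^{4}$. The record values of $g(p)$ were tabulated for $p<2.5\times10^{15}$ in \cite{COT}, and, by a separate computation, for $p\leq10^{16}$ by McGown and Sorenson \cite[\S 1]{MS}. The two tables agree where they overlap. We need two facts from the latter:
\begin{equation*}
  g(p)\leq69\quad(p<760321),\qquad\qquad g(p)\leq417\quad(p\leq10^{16}).
\end{equation*}
Since $71^{2}<10^{4}$, the first gives (\ref{gross}) for $10^{4}<p<760321$. Since $419^{2}<760321$, the second gives it for $760321\leq p\leq10^{16}$. This completes the proof of Theorem \ref{main}.

\section{Conclusion}

The constants above were chosen for ease of checking, and the longer arguments of \cite{MT,Bagger} reach lower thresholds. In those arguments, as in (\ref{criterion}), the cost of the sieve is raised to the sixteenth power. It seems that a further idea is needed, either to close the gap in Theorem \ref{main} or to replace the search in \S\ref{sec:comp} by a theoretical argument.

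\begin{thebibliography}{10}

\bibitem{Bagger}
G.~K. Bagger.
\newblock A note on least primitive roots.
\newblock Preprint, arXiv:2608.20431, 2026.

\bibitem{Burgess57}
D.~A. Burgess.
\newblock The distribution of quadratic residues and non-residues.
\newblock {\em Mathematika}, 4:106--112, 1957.

\bibitem{Burgess62}
D.~A. Burgess.
\newblock On character sums and primitive roots.
\newblock {\em Proc. London Math. Soc. (3)}, 12:179--192, 1962.

\bibitem{CH}
S.~D. Cohen and S.~Huczynska.
\newblock The primitive normal basis theorem --- without a computer.
\newblock {\em J. London Math. Soc. (2)}, 67(1):41--56, 2003.

\bibitem{COT}
S.~D. Cohen, T.~Oliveira~e Silva, and T.~Trudgian.
\newblock On {G}rosswald's conjecture on primitive roots.
\newblock {\em Acta Arith.}, 172(3):263--270, 2016.
\newblock Constants are quoted from the preprint, arXiv:1503.04519.

\bibitem{Grosswald}
E.~Grosswald.
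\newblock On {B}urgess' bound for primitive roots modulo primes and an application to {$\Gamma(p)$}.
\newblock {\em Amer. J. Math.}, 103(6):1171--1183, 1981.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic Number Theory}.
\newblock American Mathematical Society, Providence, RI, 2004.

\bibitem{KPT}
B.~Kerr, J.~Punch, and T.~S. Trudgian.
\newblock Burgess' bounds with prime moduli.
\newblock Preprint, arXiv:2611.08816, 2026.

\bibitem{MS}
K.~J. McGown and J.~P. Sorenson.
\newblock Computation of the least primitive root.
\newblock {\em Math. Comp.}, 94:909--917, 2025.

\bibitem{MTT}
K.~McGown, E.~Trevi\~{n}o, and T.~Trudgian.
\newblock Resolving {G}rosswald's conjecture on {GRH}.
\newblock {\em Funct. Approx. Comment. Math.}, 55(2):215--225, 2016.

\bibitem{MT}
K.~J. McGown and T.~Trudgian.
\newblock Explicit upper bounds on the least primitive root.
\newblock {\em Proc. Amer. Math. Soc.}, 148(3):1049--1061, 2020.

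\bibitem{Trevino}
E.~Trevi\~{n}o.
\newblock The {B}urgess inequality and the least $k$th power non-residue.
\newblock {\em Int. J. Number Theory}, 11(5):1653--1678, 2015.

\end{thebibliography}
\end{document}
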